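\documentclass[a4paper]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\FG}{\mathbf{G}}\newcommand{\FH}{\mathbf{H}}
\newcommand{\FZ}{\mathbf{Z}}\newcommand{\FS}{\mathbf{S}}
\newcommand{\FT}{\mathbf{T}}
\newcommand{\BC}{\mathbb{C}}\newcommand{\BR}{\mathbb{R}}
\newcommand{\BN}{\mathbb{N}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\sL}{\mathscr{L}}\newcommand{\sH}{\mathscr{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\vol}{\mathrm{vol}}\newcommand{\tr}{\mathrm{tr}}
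\newcommand{\pr}{\mathrm{pr}}\newcommand{\dist}{\mathrm{dist}}
\newcommand{\EP}{\mathrm{EP}}\newcommand{\PGL}{\mathrm{PGL}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\bs}{\backslash}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Local periods for admissible representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H$ be a reductive subgroup of a $p$-adic reductive group $G$, and let $\pi$ be any representation of $G$ of finite length. Suppose that $\Hom_H(\pi,\BC)$ is finite dimensional, as it is for every symmetric pair. We show that each of its elements is the value at $s=0$ of an explicit zeta integral of matrix coefficients over $H$. Neither unitarity nor convergence at $s=0$ is assumed. Outside an explicit resonance condition, the continued integral is a perfect pairing. The same construction gives a finite formula for the relative formal degrees of discrete series.
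\end{abstract}

\section{Introduction}

Let $F$ be a finite extension of $\mathbb{Q}_p$, with uniformizer $\varpi$ and residue field of order $q$. We consider connected reductive $F$-groups $\FH\subset\FG$, with groups of rational points $H\subset G$. Let $\FZ$ be the maximal split central torus of $\FG$, and put $Z=\FZ(F)$ and $Z_H=Z\cap H$. Throughout, $(\pi,V)$ is a smooth representation of $G$ of finite length on which $Z_H$ acts trivially, and $(\tilde\pi,\tilde V)$ is its contragredient. A \emph{local period} of $\pi$ is an element of $\Hom_H(\pi,\BC)$.

The basic source of local periods, and the one that enters the Euler factorization of automorphic periods \cite{ii,sv}, is the integral
\begin{equation}\label{eq:L}
\sL(v,u)=\int_{H/Z_H}\pair{\pi(h)v,u}\ \d h,\qquad v\in V,\ u\in\tilde V.
\end{equation}
Zhang \cite{zh} asked two questions about it:
\begin{enumerate}
\item when does it make sense?
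\item do the forms $\sL(\cdot,u)$ give all the local periods?
\end{enumerate}
He answered the second one affirmatively for discrete series on very strongly discrete symmetric spaces, and for supercuspidal representations on symmetric spaces and on wavefront spherical varieties of split groups. In these cases (\ref{eq:L}) converges absolutely. Convergence is a severe restriction, and it can fail even for discrete series \cite{go}. In this paper we treat both questions for arbitrary $H$ and $\pi$ as above.

Fix a chamber $C_0$ of the building of $H$, and let $|h|$ be the gallery distance from $C_0$ to $hC_0$ (see \S2). The zeta integral
\begin{equation}\label{eq:Ls}
\sL_s(v,u)=\int_{H/Z_H}\pair{\pi(h)v,u}\,q^{-s|h|}\ \d h
\end{equation}
converges for $\mathrm{Re}(s)$ large and is a rational function of $q^{-s}$ (Proposition \ref{prop:rational}). It may have a pole at $s=0$, so we let $u$ vary with $s$.

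\begin{defn}
Let $\sH(\pi)$ be the space of all $\ell\in\Hom_H(\pi,\BC)$ of the form
$$\ell(v)=\lim_{s\to0}\sL_s(v,u_s),\qquad v\in V,$$
where $s\mapsto u_s$ is holomorphic near $0$, with values in a finite dimensional subspace of $\tilde V$.
\end{defn}

When (\ref{eq:L}) converges, this is the space $\{\sL(\cdot,u)\}$ studied in \cite{zh}. To construct $u_s$ we use the following element of the Hecke algebra of $G$, which depends on an integer $r\geq0$ but not on $\pi$:
\begin{equation}\label{eq:E}
\CE_s=\sum_{\sigma\subset\overline{C_0}}\frac{1}{W_\sigma(q^{-s})}\int_\sigma e_x\ \d\chi(x).
\end{equation}
Here $\sigma$ runs over the faces of $C_0$, and the polynomial $W_\sigma$ counts the chambers around $\sigma$. The idempotent $e_x$ is attached to the Moy--Prasad subgroup $K_x=G_{x,r+}$ of $G$, and $\d\chi$ is integration against the Euler characteristic. Thus $\CE_s$ is a finite combination of idempotents, with coefficients rational in $q^{-s}$ and regular at $s=0$. We write $\CE=\CE_0$. Our first main theorem is:

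\begin{thm}\label{thm:exhaust}
Suppose that $\dim\Hom_H(\pi,\BC)<\infty$, and let $r$ be sufficiently large. For every $\ell\in\Hom_H(\pi,\BC)$ and every $v\in V$, the function
$$\sL_s\bigl(v,\ \ell\circ\pi(\CE_s)\bigr)$$
is a polynomial in $q^{-s}$, and its value at $s=0$ is $\ell(v)$. In particular $\sH(\pi)=\Hom_H(\pi,\BC)$.
\end{thm}

The hypothesis holds for all $\pi$ when $(\FG,\FH)$ is a symmetric pair \cite[Theorem 4.5]{de}, and when $\FG$ is split and $\FH\bs\FG$ is a wavefront spherical variety \cite[Theorem 5.1.5]{sv}. It is also necessary for the conclusion (Remark \ref{rem:sharp}).

We turn to the first question. In \S2 we attach to $(\FG,\FH)$ a finite set $\Xi$ of cocharacters of $\FH$. For $\xi\in\Xi$, let $N_\xi\subset G$ be the unipotent subgroup contracted by $\xi(\varpi)$, and put
$$\delta_H(\xi)=\bigl|\det\bigl(\mathrm{Ad}\,\xi(\varpi)\ \big|\ \mathrm{Lie}(H\cap N_\xi)\bigr)\bigr|_F.$$

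\begin{defn}
We call $\pi$ \emph{non-resonant} if, for every $\xi\in\Xi$, the number $\delta_H(\xi)$ is not an eigenvalue of $\xi(\varpi)$ on the unnormalized Jacquet module $V_{N_\xi}$.
\end{defn}

Convergence of (\ref{eq:L}) requires these eigenvalues to have absolute value less than $\delta_H(\xi)$, whereas non-resonance excludes a single value. For instance, take the split torus of $\PGL_2$ and the principal series $\Ind(\nu)$. Convergence means $q^{-1/2}<|\nu(\varpi)|<q^{1/2}$, and non-resonance means $\nu(\varpi)\neq q^{\pm1/2}$.

\begin{thm}\label{thm:pairing}
Suppose that $\pi$ is non-resonant.
\begin{enumerate}
\item $\sL_s$ is regular at $s=0$, and $\sL:=\sL_0$ is $H$-invariant in each variable.
\item $\sL$ induces a non-degenerate pairing of the coinvariant spaces $V_H$ and $\tilde V_H$. In particular $\dim\Hom_H(\pi,\BC)=\dim\Hom_H(\tilde\pi,\BC)$, and these spaces are nonzero if and only if $\sL\neq0$.
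\item If this dimension is finite and $r$ is sufficiently large, then $\ell=\sL(\cdot,\ell\circ\pi(\CE))$ for every local period $\ell$, and
$$\dim\Hom_H(\pi,\BC)=\int_{H/Z_H}\tr\bigl(\pi(h)\pi(\CE)\bigr)\,q^{-s|h|}\ \d h\ \Big|_{s=0}.$$
\end{enumerate}
\end{thm}

The function $\CE$ also computes $L^2$-norms on $H\bs G$. For $\ell\in\Hom_H(\pi,\BC)$ and $\tilde\ell\in\Hom_H(\tilde\pi,\BC)$, let $\Phi_{\ell,\tilde\ell}(f)=\tilde\ell(\ell\circ\pi(f))$ be the associated spherical character. Put
$$d_\EP(\pi)=\sum_\tau(-1)^{\dim\tau}\frac{\dim V^{K_\tau}}{\vol(G_\tau/Z)},$$
where $\tau$ runs over the $G$-orbits of facets of the building of $G$, and $G_\tau$ is the stabilizer of $\tau$.

\begin{thm}\label{thm:degree}
Let $\pi$ be irreducible with $\dim\Hom_H(\pi,\BC)<\infty$. Suppose that the integrals
$$\int_{ZH\bs G}\ell(\pi(g)v)\,\tilde\ell(\tilde\pi(g)u)\ \d g$$
converge absolutely for all $v,u$, and write them as $(\ell,\tilde\ell)\pair{v,u}$. Then for $r$ sufficiently large
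$$d_\EP(\pi)\cdot(\ell,\tilde\ell)=\Phi_{\ell,\tilde\ell}(\CE).$$
If $\pi$ is a discrete series representation, $d_\EP(\pi)$ is its formal degree.
\end{thm}

For a symmetric pair, the hypotheses hold for every discrete series, by \cite{de} and \cite[Proposition 4.10]{kt}. The inner product on $\Hom_H(\pi,\BC)$ used in \cite{zh}, whose inverse is the relative formal degree, is then given by a finite sum. The theorem applies to non-tempered $\pi$ as well, although it does not determine $(\ell,\tilde\ell)$ when $d_\EP(\pi)=0$.

\begin{remark}
Besides \cite{zh}, the closest results concern tempered representations and convergent integrals. Exhaustion for the Gan--Gross--Prasad pairs is due to Waldspurger \cite{wa} and Beuzart-Plessis \cite{bp}. The non-vanishing of $\sL$ for strongly tempered varieties is treated by Sakellaridis and Venkatesh \cite[Theorem 6.4.1]{sv}. These proofs rest on harmonic analysis on $G$, which we do not use for Theorems \ref{thm:exhaust} and \ref{thm:pairing}. Regularization by a height function was used in the group case by Qiu \cite{qiu}, and series like (\ref{eq:Ls}) for Iwahori--Hecke algebras go back to Gyoja \cite{gy}.
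\end{remark}

\begin{remark}
Alternating sums of idempotents over a building come from Schneider--Stuhler \cite{ss}, Meyer--Solleveld \cite{ms} and Bezrukavnikov--Kazhdan--Varshavsky \cite{bkv}. For convex subcomplexes of the building of $G$, Lemma \ref{lem:convex} and the stabilization in Corollary \ref{cor:P} are due to these authors. We carry their method over to the building of $H$, which is usually not a subcomplex. The key point is that the cancellation takes place inside each chamber of $H$, so that it survives the weight $q^{-s|h|}$. When $H=G$ and $\pi$ is trivial, Theorem \ref{thm:exhaust} is the classical recursion for the Poincar\'e series of an affine Weyl group (cf.\ \cite{se}). The last assertion of Theorem \ref{thm:degree} is known from \cite[\S III.4]{ss}.
\end{remark}

\begin{remark}\label{rem:sharp}
Theorem \ref{thm:exhaust} is sharp in three respects.
\begin{itemize}
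\item The poles of $\sL_s$ have bounded order, so $\sH(\pi)$ has at most countable dimension. It therefore cannot equal $\Hom_H(\pi,\BC)=(V_H)^*$ when the latter is infinite dimensional. It is still weakly dense, by (\ref{eq:main}) below.
\item The vector $u_s$ must be allowed to vary. For the trivial representation of $\PGL_2$ and the split torus, $\sL_s=(1+q^{-s})/(1-q^{-s})$.
\item Reductivity cannot be dropped. If $N$ is a maximal unipotent subgroup of $\PGL_2(F)$, the Steinberg representation has a nonzero $N$-invariant form, but its matrix coefficients are integrable over $N$ with integral zero.
\end{itemize}
A disconnected subgroup is treated through its identity component, and the spaces $\Hom_H(\pi,\rho)$ through the pair $(\FG\times\FH,\FH)$.
\end{remark}

We record two consequences. The first identifies the continued integral with the hermitian form that occurs in the Plancherel formula of $L^2(H\bs G)$, which is the local factor proposed in \cite[\S17]{sv}. For unitary $\pi$ we identify $\tilde\pi$ with $\bar\pi$.

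\begin{cor}\label{cor:plancherel}
Let $\pi$ be irreducible, unitary and non-resonant, with $0<\dim\Hom_H(\pi,\BC)<\infty$. Suppose that all the functions $\ell(\pi(g)v)$ are square integrable on $ZH\bs G$. Let $\ell_1,\dots,\ell_m$ be a basis of local periods with $(\ell_i,\bar\ell_j)=\delta_{ij}$. Then $d_\EP(\pi)\neq0$ for $r$ large, and
$$\sum_i\ell_i(v)\overline{\ell_i(v')}=d_\EP(\pi)\,\sL(v,\overline{v'}),\qquad v,v'\in V.$$
\end{cor}

\begin{cor}\label{cor:family}
Let $\pi_\nu=\Ind(\rho\otimes\nu)$ be parabolically induced from a representation $\rho$ of finite length, where $\nu$ runs over an irreducible variety of unramified characters and $Z_H$ acts trivially on every $\pi_\nu$. Then $\dim\Hom_H(\pi_\nu,\BC)$ is constant on the Zariski open set where $\pi_\nu$ is non-resonant.
\end{cor}

This open set can be empty, as it often is in the group case. For convergent local periods in families, see \cite{cf}.

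In \S2 we fix notation for buildings and Euler integrals. In \S3 we prove the cancellation properties of the idempotents $e_x$. Theorems \ref{thm:exhaust} and \ref{thm:pairing} are proved in \S4, and Theorem \ref{thm:degree} in \S5.

\section{Notations and preliminaries}

\paragraph{Buildings}
Let $\CB$ be the reduced Bruhat--Tits building of $G$, with an invariant CAT(0) metric $\dist$. Facets are relatively open. Let $\mathbf{A}$ be the maximal split central torus of $\FH$, and put
$$\fa=\bigl(X_*(\mathbf{A})/X_*(\FZ\cap\FH)\bigr)\otimes\BR.$$
Let $\CB_H$ be the product of the reduced building of $H$ with $\fa$. The group $H/Z_H$ acts on it properly and cocompactly.

By Landvogt \cite[Theorem 2.2.1]{la}, there is an $H$-equivariant map from the extended building of $H$ to that of $G$ with the following property: it sends the apartment of each maximal split torus $\FS$ of $\FH$ affinely into the apartment of a maximal split torus $\FT\supset\FS$ of $\FG$. The induced map $\CB_H\to\CB$ is injective on apartments. Any two points lie in an apartment, so this map identifies $\CB_H$ with a closed convex subset of $\CB$. We fix this identification, one pair $\FS\subset\FT$, and the corresponding apartments $\CA_H\subset\CA$.

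\paragraph{Chambers}
The group $H$ acts on $\fa$ through a lattice of translations. Choose a basis of this lattice and tile $\fa$ by the corresponding unit cubes. Then $\CB_H$ is a locally finite affine building, with one thin factor for each coordinate of $\fa$, and $H$ is transitive on its chambers. The words \emph{chamber} and \emph{wall} always refer to $\CB_H$. For the standard facts below, see \cite{ab}.

Write $d(C,C')$ for the gallery distance. Fix a chamber $C_0\subset\CA_H$, with barycenter $o$ and stabilizer $I\subset H$, and put $|h|=d(C_0,hC_0)=|h^{-1}|$. We normalize the Haar measure of $H/Z_H$ by $\vol(I/Z_H)=1$. We fix any Haar measure on $G/Z$ and give $ZH\bs G$ the quotient measure.

Write $\sigma\leq C$ if $\sigma$ is a face of $C$. For a facet $\sigma$ of $\CB_H$ and a chamber $D$, there is a unique chamber $\pr_\sigma D\geq\sigma$ such that
\begin{equation}\label{eq:gate}
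d(D,C)=d(D,\pr_\sigma D)+d(\pr_\sigma D,C)\qquad\text{for all }C\geq\sigma.
\end{equation}
The polynomial
$$W_\sigma(t)=\sum_{C'\geq\sigma}t^{d(C,C')}$$
does not depend on the choice of $C\geq\sigma$, because the thickness of a panel depends only on its type. It satisfies $W_\sigma(0)=1$ and $W_\sigma(1)>0$.

For a chamber $C$, let $C^\flat$ be the union of the faces $\sigma\leq C$ with $\pr_\sigma C_0=C$. Thus
\begin{equation}\label{eq:partition}
\CB_H=\bigsqcup_CC^\flat.
\end{equation}
If $C\subset\CA_H$, then $C^\flat$ is obtained from $\overline C$ by removing the walls of $C$ that separate it from $C_0$.

\paragraph{The set $\Xi$}
Put $\Lambda=X_*(\FS)/X_*(\FZ\cap\FH)$. Then $\CA_H$ is an affine space under $\Lambda_\BR$, and $\lambda(\varpi)^{-1}$ acts on it as translation by $\lambda$. Let $\Psi$ consist of the nonzero weights of $\FS$ in $\mathrm{Lie}(G)$, the coordinate functions of $\fa$, and their negatives. These are integral linear forms on $\Lambda$. They span $\Lambda_\BR^*$, and every wall of $\CA_H$ is parallel to the kernel of one of them.

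The kernels cut $\Lambda_\BR$ into a fan of pointed rational cones. We let $\Xi\subset\Lambda$ be the set of primitive generators of the rays of this fan. Note that $\Xi=-\Xi$ and $\delta_H(-\xi)=\delta_H(\xi)$.

\paragraph{Congruence subgroups}
Fix an integer $r\geq0$ and put $K_x=G_{x,r+}$ for $x\in\CB$. We use the following properties (see \cite{mp}, \cite[\S3]{bkv} and \cite[\S6.4]{bt}).
\begin{itemize}
\item[(K1)] $K_x$ is compact and open, depends only on the facet $\tau$ of $\CB$ containing $x$, and satisfies $K_{gx}=gK_xg^{-1}$. As $r\to\infty$, these groups decrease to a neighborhood basis of $1$.
\item[(K2)] Let $x$ lie in the apartment of a maximal split torus, and choose positive roots. Then
$$K_x=\prod_{\alpha<0}U_{\alpha,x}\cdot K^0\cdot\prod_{\alpha>0}U_{\alpha,x}.$$
Each product runs over non-divisible roots, in any order. The subgroup $K^0$ of the centralizer of the torus does not depend on $x$.
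\item[(K3)] $U_{\alpha,x}$ is generated by the affine root groups $U_\psi$, where $\psi$ has gradient $\alpha$ or $2\alpha$ and $\psi(x)>r$. After a choice of origin, it is therefore a non-decreasing, left continuous step function of $\alpha(x)$, and it shrinks to $\{1\}$ as $\alpha(x)\to-\infty$.
\end{itemize}
For a compact open subgroup $J$, let $e_J$ be its Haar probability measure. Put $e_x=e_{K_x}$, and write $K_\tau$ and $e_\tau$ for the common values on a facet $\tau$ of $\CB$. The convolution $e_J*e_{J'}$ is the uniform probability measure on $JJ'$.

\paragraph{Euler integrals}
A subset of $\CB$ is \emph{constructible} if it meets each facet in a semialgebraic set, and similarly for $\CB\times\CB$. Balls and facets of $\CB_H$ are constructible. Let $\chi$ be the additive Euler characteristic of bounded constructible sets, equal to $(-1)^k$ on an open $k$-cell. It equals $1$ on nonempty compact convex sets and $0$ on half-open intervals.

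If a vector valued function $f$ on a bounded set $B$ has finitely many level sets, all constructible, put
$$\int_Bf\ \d\chi=\sum_c\chi(f^{-1}(c))\,c.$$
Such integrals obey Fubini's theorem for semialgebraic maps \cite[Chapter 4, \S2]{vdd}. A right continuous step function on an interval $[a,b)$ has integral zero. For bounded constructible $B\subset\CB$ we set
$$E_B=\int_Be_x\ \d\chi(x)=\sum_\tau\chi(B\cap\tau)\,e_\tau.$$
Then $gE_Bg^{-1}=E_{gB}$. With $t=q^{-s}$, formula (\ref{eq:E}) reads $\CE_s=\sum_{\sigma\leq C_0}W_\sigma(t)^{-1}E_\sigma$.

\section{Euler integrals of idempotents}

\subsection{Convex sets}

\begin{lem}\label{lem:local}
Let $x$ be a point of an apartment of $\CB$, let $\eta$ be a vector in that apartment, and let $J$ be a compact open subgroup of $G$. Suppose that $U_{\alpha,x+\epsilon\eta}\subset J$ whenever $\alpha(\eta)>0$ and $\epsilon>0$ is small. Then $e_{x+\epsilon\eta}*e_J=e_x*e_J$ for small $\epsilon>0$.
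\end{lem}

\begin{proof}
Put $y=x+\epsilon\eta$. By (K3), $U_{\alpha,y}=U_{\alpha,x}$ if $\alpha(\eta)\leq0$, and $U_{\alpha,x}\subset U_{\alpha,y}\subset J$ if $\alpha(\eta)>0$. Apply (K2) with the roots of the second kind positive and placed last. This gives $K_yJ=K_xJ$.
\end{proof}

\begin{lem}\label{lem:convex}
Let $B\subset\CB$ be compact, convex and constructible, and let $y\in B$. Then $E_B*e_y=e_y=e_y*E_B$.
\end{lem}

\begin{proof}
For a facet $\tau$ of $\CB$, let $B_\tau$ be the set of $x\in B\setminus\{y\}$ such that the open segment from $x$ to $y$ begins in $\tau$. These sets form a finite constructible partition of $B\setminus\{y\}$. Each $B_\tau$ lies in $\overline\tau$, hence in an apartment containing $\tau$ and $y$.

Let $x\in B_\tau$ and $\eta=y-x$. If $\alpha(\eta)>0$, then $U_{\alpha,x+\epsilon\eta}\subset U_{\alpha,y}\subset K_y$. Lemma \ref{lem:local} gives $e_x*e_y=e_\tau*e_y$.

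A ray issuing from $y$ meets $B_\tau$ in the empty set or in a half-open interval, closed at the end farther from $y$. Fubini's theorem for the radial projection gives $\chi(B_\tau)=0$. Thus only the point $y$ contributes to $E_B*e_y$, which proves the first equality. The second follows by applying $g\mapsto g^{-1}$.
\end{proof}

\subsection{Cancellation inside a chamber}

In the next proposition $r$ is fixed, and $J$ may be much smaller than $K_o$.

\begin{prop}\label{prop:cancel}
Let $J$ be a compact open subgroup of $G$. There is a closed ball $\Omega\subset\CB_H$ with center $o$ such that
$$E_{C^\flat\cap B}*e_J=0$$
for every chamber $C\not\subset\Omega$ and every closed convex constructible set $B$ with $\Omega\subset B\subset\CB_H$.
\end{prop}

\begin{proof}
We may shrink $J$, so we assume that $I$ normalizes it. Since $I\CA_H=\CB_H$ and $I$ preserves the balls with center $o$, it suffices to treat chambers $C\subset\CA_H$. We will find a direction $\eta$ such that the integral vanishes on every line parallel to $\eta$.

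Let $R>0$, and let $x_C$ be the barycenter of $C$. Write $o-x_C=\sum c_\xi\xi$ with $c_\xi\geq0$, where $\xi$ runs over the elements of $\Xi$ in one closed cone of the fan. Put
$$\eta=\sum_{c_\xi\geq R}c_\xi\,\xi.$$
Each $\beta\in\Psi$ is integral on $\Xi$ and does not change sign on the cone. Therefore
\begin{equation}\label{eq:deep}
\beta(\eta)>0\ \Longrightarrow\ \beta(o-x_C)\geq R\qquad(\beta\in\Psi).
\end{equation}
All chambers have the same diameter, and $\Psi=-\Psi$. By (\ref{eq:deep}) and (K3), we can choose $R$, independently of $C$, so large that the following hold.
\begin{itemize}
\item[(a)] $U_{\alpha,y}\subset J$ for all $y\in\overline C$ and all roots $\alpha$ of $\FT$ with $\alpha(\eta)>0$.
\item[(b)] Let $f$ be an affine function with gradient $\beta\in\Psi$ that vanishes on a wall of $C$. If $\beta(\eta)\neq0$, then $f(o)=f(x_C)+\beta(o-x_C)$ has the sign of $\beta(\eta)$.
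\end{itemize}
Let $\Omega$ have radius $R\sum_{\xi\in\Xi}\|\xi\|+\mathrm{diam}(C_0)$. Then
\begin{itemize}
\item[(c)] $x+\eta\in\Omega$ for all $x\in\overline C$.
\end{itemize}
Now suppose that $C\not\subset\Omega$. By (c), $\eta\neq0$. Let $L\subset\CA_H$ be a line parallel to $\eta$, oriented by $\eta$.

Let $f_j$ be affine functions defining the walls of $C$, positive on $C$, with gradients $\beta_j\in\Psi$. The set $C^\flat$ is given by the inequalities
$$f_j\geq0\ \text{ if }f_j(o)>0,\qquad f_j>0\ \text{ if }f_j(o)<0.$$
By (b), those that bound $L$ from below, namely those with $\beta_j(\eta)>0$, are weak. Those that bound $L$ from above are strict. The remaining $f_j$ are constant on $L$. Hence $C^\flat\cap L$ is empty or of the form $[a,b)$.

If $x\in\overline C\cap B$, then $[x,x+\eta]\subset B$ by (c) and convexity. So the closed interval $B\cap L$ has no upper endpoint in $\overline C$. It follows that $C^\flat\cap B\cap L$ is empty or of the form $[a',b)$.

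On this interval $x\mapsto e_x*e_J$ is right continuous, by (a) and Lemma \ref{lem:local}. Its Euler integral is therefore zero. Fubini's theorem for $\CA_H\to\CA_H/\BR\eta$ completes the proof.
\end{proof}

\begin{cor}\label{cor:P}
For $v\in V$, the sum
$$Pv=\sum_C\pi(E_{C^\flat})v$$
has finitely many nonzero terms. It equals $\pi(E_B)v$ for every compact convex constructible $B\subset\CB_H$ that contains a certain ball depending on $v$. The operator $P$ commutes with $H$ and is a projection onto $\sum_{x\in\CB_H}V^{K_x}$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:cancel} to a group $J$ fixing $v$. The case $B=\CB_H$ gives the finiteness. By (\ref{eq:partition}), both $Pv$ and $\pi(E_B)v$ are equal to $\sum_{C\subset\Omega}\pi(E_{C^\flat})v$. Equivariance follows from $hE_Bh^{-1}=E_{hB}$. The image of $P$ clearly lies in $\sum_xV^{K_x}$, and $P$ is the identity there by Lemma \ref{lem:convex}.
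\end{proof}

Suppose that $\dim\Hom_H(\pi,\BC)<\infty$. For $r$ sufficiently large, $V^{K_o}$ maps onto $V_H$. This is the only condition on $r$ needed in Theorem \ref{thm:exhaust}. It implies that $P$ induces the identity of $V_H$, that is,
\begin{equation}\label{eq:lP}
\ell\circ P=\ell\qquad\text{for all }\ell\in\Hom_H(\pi,\BC).
\end{equation}

\section{Proofs of Theorems \ref{thm:exhaust} and \ref{thm:pairing}}

We keep the notation $t=q^{-s}$. For $u\in\tilde V$ and a chamber $C=hC_0$, put $u_C=\tilde\pi(h)\int_{I/Z_H}\tilde\pi(k)u\ \d k$. Then
\begin{equation}\label{eq:chambers}
\sL_s(v,u)=\sum_Ct^{d(C_0,C)}\pair{v,u_C}.
\end{equation}
For a panel $\sigma$ and a chamber $D\geq\sigma$, we also need the partial sum
$$S_{\sigma,D}(v,u)=\sum_{\pr_\sigma C=D}t^{d(D,C)}\pair{v,u_C}.$$

Let $J=G_{o,r'+}$ for some $r'\geq0$. For $\lambda\in\Lambda$, let $T_\lambda$ be the operator $\pi(e_J)\pi(\lambda(\varpi))$ on the finite dimensional space $V^J$. We use two standard consequences of the Iwahori factorization of $J$ \cite[\S\S3.3, 4.1]{ca}.
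\begin{itemize}
\item If $\lambda$ and $\mu$ lie in one closed cone of the fan, and hence in one closed Weyl chamber of $\FG$, then $T_{\lambda+\mu}=T_\lambda T_\mu$.
\item Let $M_\xi$ be the centralizer of $\xi$ in $G$. The map $V^J\to(V_{N_\xi})^{J\cap M_\xi}$ is surjective and intertwines $T_\xi$ with $\xi(\varpi)$. The operator $T_\xi$ is nilpotent on its kernel.
\end{itemize}
Thus $\pi$ is non-resonant if and only if $\delta_H(\xi)$ is not an eigenvalue of $T_\xi$, for all $\xi\in\Xi$ and all $r'$. The transpose of $T_\xi$ is the operator $T_{-\xi}$ of $\tilde\pi$. Hence $\pi$ is non-resonant if and only if $\tilde\pi$ is.

\begin{prop}\label{prop:rational}
The integral $\sL_s(v,u)$ and the sums $S_{\sigma,D}(v,u)$ converge absolutely for small $|t|$ and are rational in $t$. The order of their poles at $t=1$ is bounded independently of $v$ and $u$. If $\pi$ is non-resonant, they are regular at $t=1$.
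\end{prop}

\begin{proof}
Translating $v$ by an element of $H$, we may assume that $D=C_0$. Let $I_0\subset I$ be the pointwise stabilizer of $C_0$. Each $I_0$-orbit of chambers contains exactly one chamber $C\subset\CA_H$. The orbit has $n(C)=\prod_Mq_M$ elements, where $M$ runs over the walls separating $C$ from $C_0$, and $q_M+1$ is the number of chambers through a panel of $M$. Let $v'$ be the average of $v$ over $I_0$. Both sums take the form
\begin{equation}\label{eq:apartment}
\sum_Ct^{d(C_0,C)}\,n(C)\,\pair{v',u_C},
\end{equation}
where $C$ runs over all the chambers of $\CA_H$, or over those on the same side as $C_0$ of the wall through $\sigma$.

The chambers of $\CA_H$ are the $C_j+\lambda$, with $\lambda\in\Lambda$ and finitely many $C_j$. Choose $J$ fixing $v'$ and all the $u_{C_j}$. Then $\pair{v',u_{C_j+\lambda}}=\pair{T_\lambda v',u_{C_j}}$. The norm of $T_\lambda$ grows at most exponentially in $\lambda$. Since $v$ and $u$ have finite $I$-orbits, $\pair{\pi(h)v,u}$ grows at most exponentially in $|h|$. This gives absolute convergence.

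Fix $j$. The walls fall into finitely many $\Lambda$-orbits. The number of walls in one orbit that separate $C_0$ from $C_j+\lambda$ is the absolute value of an affine function of $\lambda$, with gradient proportional to an element of $\Psi$. Partition $\Lambda$ according to the signs of these functions, the signs of the elements of $\Psi$, and the side of the wall through $\sigma$.

Each part is the set of lattice points of a rational polyhedron. This polyhedron lies in a closed cone of the fan, and its recession cone is a cone of the fan. By triangulating the cone over the polyhedron without adding rays, we write each part as a finite disjoint union of sets
$$\lambda_0+\BN\xi_1+\dots+\BN\xi_k.$$
Here the $\xi_i\in\Xi$ are linearly independent and lie in one closed cone with $\lambda_0$.

On such a set, adding $\xi_i$ increases $d(C_0,C)$ by $|\xi_i(\varpi)|>0$. It multiplies $n(C)$ by $[I_0\xi_i(\varpi)I_0:I_0]=\delta_H(\xi_i)^{-1}$. The contribution of the set to (\ref{eq:apartment}) is therefore a monomial in $t$ times
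\begin{equation}\label{eq:geometric}
\Bigl\langle\ \prod_{i=1}^k\bigl(1-t^{|\xi_i(\varpi)|}\,\delta_H(\xi_i)^{-1}T_{\xi_i}\bigr)^{-1}\,T_{\lambda_0}v',\ u_{C_j}\Bigr\rangle.
\end{equation}
This is rational in $t$, and regular at $t=1$ if $\pi$ is non-resonant. Finally, $V_{N_\xi}$ has finite length, so $\xi(\varpi)$ satisfies a polynomial equation on it. This bounds the order of the pole independently of $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exhaust}]
At first we let $r$ be arbitrary and make no finiteness assumption. Let $\ell\in\Hom_H(\pi,\BC)$ and $u_s=\ell\circ\pi(\CE_s)\in\tilde V$. If $h^{-1}C_0=C$, the invariance of $\ell$ gives
$$\pair{\pi(h)v,u_s}=\ell\bigl(\pi(h^{-1}\CE_sh)v\bigr)=\sum_{\sigma\leq C}W_\sigma(t)^{-1}\,\ell(\pi(E_\sigma)v).$$
These $h$ form a coset of $I$, of volume $1$, on which $|h|=d(C_0,C)$. For small $|t|$, the finitely many integrals $\sL_s(v,\ell\circ\pi(E_\sigma))$ with $\sigma\leq C_0$ converge absolutely. We may therefore rearrange:
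$$\sL_s(v,u_s)=\sum_\sigma\ell(\pi(E_\sigma)v)\,W_\sigma(t)^{-1}\sum_{C\geq\sigma}t^{d(C_0,C)},$$
where $\sigma$ runs over all facets of $\CB_H$. By (\ref{eq:gate}), the inner sum equals $t^{d(C_0,\pr_\sigma C_0)}W_\sigma(t)$. Grouping the facets according to $\pr_\sigma C_0$, we get
$$\sL_s(v,u_s)=\sum_Ct^{d(C_0,C)}\,\ell\bigl(\pi(E_{C^\flat})v\bigr).$$
By Corollary \ref{cor:P}, the right side is a polynomial in $t$, and
\begin{equation}\label{eq:main}
\sL_s\bigl(v,\ell\circ\pi(\CE_s)\bigr)\big|_{s=0}=\ell(Pv).
\end{equation}
Under the hypotheses of the theorem, this equals $\ell(v)$ by (\ref{eq:lP}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pairing}]
Regularity is part of Proposition \ref{prop:rational}. For a chamber $D$, put
$$R_D(t)=\sum_Ct^{d(D,C)}\pair{v,u_C}.$$
By (\ref{eq:chambers}), $R_{h^{-1}C_0}(t)=\sL_s(\pi(h)v,u)$. If $\sigma$ is a panel of $D$, then (\ref{eq:gate}) gives
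$$R_D(t)=S_{\sigma,D}(v,u)+t\sum_{D'\geq\sigma,\ D'\neq D}S_{\sigma,D'}(v,u).$$
Every term is regular at $t=1$. Hence $R_D(1)$ takes the same value on adjacent chambers, and so on all chambers. This proves invariance in $v$. Since $|h|=|h^{-1}|$, the same argument for $\tilde\pi$ proves invariance in $u$.

Formula (\ref{eq:main}) now reads
\begin{equation}\label{eq:inverse}
\sL(v,\ell\circ\pi(\CE))=\ell(Pv).
\end{equation}
If $v$ is nonzero in $V_H$, choose $\ell$ with $\ell(v)\neq0$, and choose $r$ so that $K_o$ fixes $v$. Then (\ref{eq:inverse}) is nonzero. Together with the same argument for $\tilde\pi$, this proves the second assertion.

Write the finite rank operator $\pi(\CE)$ as $\sum_i\pair{\cdot,u_i}v_i$, so that $\ell\circ\pi(\CE)=\sum_i\ell(v_i)u_i$. By (\ref{eq:inverse}), $P$ acts on $V_H$ by $v\mapsto\sum_i\sL(v,u_i)v_i$. As $P$ is a projection,
\begin{equation}\label{eq:rank}
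\dim P(V_H)=\sum_i\sL(v_i,u_i)=\int_{H/Z_H}\tr\bigl(\pi(h)\pi(\CE)\bigr)q^{-s|h|}\ \d h\ \Big|_{s=0}.
\end{equation}
The third assertion follows from (\ref{eq:lP}), (\ref{eq:inverse}) and (\ref{eq:rank}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:family}]
By the geometric lemma, the eigenvalues of $\xi(\varpi)$ on $(\pi_\nu)_{N_\xi}$ are given by finitely many regular functions of $\nu$. So the non-resonant set is Zariski open, and hence connected. Realize all the $\pi_\nu$ on one space and fix $r$. By (\ref{eq:geometric}), the right side of (\ref{eq:rank}) is continuous on the non-resonant set. It is an integer, so it is constant. As $r\to\infty$, it increases to $\dim(\pi_\nu)_H$.
\end{proof}

\section{Proof of Theorem \ref{thm:degree}}

Write $\Phi=\Phi_{\ell,\tilde\ell}$, and take $r$ so large that (\ref{eq:lP}) holds and $V^{K_o}\neq0$. In this section $\tau$ denotes a facet of $\CB$, and $H_\tau$ is its stabilizer in $H$. If $(v_i)$ and $(u_i)$ are dual bases of $V^{K_\tau}$ and $\tilde V^{K_\tau}$, then
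\begin{equation}\label{eq:Phi}
\Phi(f*e_\tau)=\sum_i\ell(\pi(f)v_i)\,\tilde\ell(u_i).
\end{equation}
Let $Y_n=\{x\in\CB;\ \dist(x,\CB_H)\leq n\}$. This set is closed, convex, constructible and $H$-stable. It meets only finitely many $H$-orbits of facets.

\begin{lem}\label{lem:tube}
For every $n\geq0$,
$$\Phi(\CE)=\sum_{\tau\bmod H}\frac{\chi(\tau\cap Y_n)}{\vol(H_\tau/Z_H)}\,\Phi(e_\tau).$$
\end{lem}

\begin{proof}
We compute a double Euler integral in two orders. For a chamber $C$, put $w_C=\sum_{\sigma\leq C}W_\sigma(1)^{-1}\mathbf{1}_\sigma$. Then $\sum_Cw_C=1$ on $\CB_H$, and $\CE=\int w_{C_0}(y)e_y\ \d\chi(y)$. For $R>0$ define
$$A(\tau,C)=\iint w_C(y)\,\Phi(e_y*e_x)\ \d\chi(x)\,\d\chi(y),$$
where $x\in\tau\cap Y_n$, $y\in\overline C$ and $\dist(x,y)\leq R$. We have $A(h\tau,hC)=A(\tau,C)$ for $h\in H$. Integrating $A(h\tau,C_0)=A(\tau,h^{-1}C_0)$ over $H/Z_H$, and summing over the orbits of $\tau$, gives an equality of finite sums
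\begin{equation}\label{eq:transport}
\sum_\tau A(\tau,C_0)=\sum_{\tau\bmod H}\frac{1}{\vol(H_\tau/Z_H)}\sum_CA(\tau,C).
\end{equation}

On the left, integrate first over $x$. For fixed $y$, the domain is the intersection of $Y_n$ with the ball of radius $R$ about $y$. By Lemma \ref{lem:convex}, the inner integral is $w_{C_0}(y)\Phi(e_y)$. So the left side equals $\Phi(\CE)$.

On the right, fix representatives of the finitely many orbits that meet $Y_n$, and integrate first over $y$. For fixed $x\in\tau$ we obtain $\Phi(E_B*e_\tau)$, where $B$ is the intersection of $\CB_H$ with the ball of radius $R$ about $x$. If $R$ is large, Corollary \ref{cor:P} gives $\pi(E_B)v_i=Pv_i$ for all these $\tau$, $x$ and $i$. By (\ref{eq:Phi}) and (\ref{eq:lP}), $\Phi(E_B*e_\tau)=\Phi(e_\tau)$. Thus $\sum_CA(\tau,C)=\chi(\tau\cap Y_n)\Phi(e_\tau)$, and the lemma follows from (\ref{eq:transport}).
\end{proof}

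\begin{proof}[Proof of Theorem \ref{thm:degree}]
Fix a facet $\tau$ and dual bases as above. Then
$$\Phi(e_{g\tau})=\sum_i\ell(\pi(g)v_i)\,\tilde\ell(\tilde\pi(g)u_i).$$
Integration over $ZH\bs G$ gives
\begin{equation}\label{eq:unfold}
\sum_{\tau'\in G\tau\bmod H}\frac{\Phi(e_{\tau'})}{\vol(H_{\tau'}/Z_H)}=(\ell,\tilde\ell)\,\frac{\dim V^{K_\tau}}{\vol(G_\tau/Z)},
\end{equation}
and the sum converges absolutely by hypothesis.

The function $\mathbf{1}_\tau$ is the alternating sum of the characteristic functions of the closed faces of $\tau$. Hence, for every closed convex constructible $Y$, the number $|\chi(\tau\cap Y)|$ is at most the number of faces of $\tau$. Moreover $\chi(\tau\cap Y_n)=(-1)^{\dim\tau}$ for large $n$. Let $n\to\infty$ in Lemma \ref{lem:tube}. By dominated convergence and (\ref{eq:unfold}),
$$\Phi(\CE)=d_\EP(\pi)\,(\ell,\tilde\ell).$$

Finally, let $\pi$ be a discrete series representation with formal degree $d(\pi)$, and let $v\in V^{K_o}$ be a unit vector. If $B_n\subset\CB$ is the ball of radius $n$ about $o$, Lemma \ref{lem:convex} gives
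$$1=\sum_\tau\chi(\tau\cap B_n)\,\|\pi(e_\tau)v\|^2.$$
By the Schur orthogonality relations,
$$\sum_{\tau'\in G\tau}\|\pi(e_{\tau'})v\|^2=\frac{\dim V^{K_\tau}}{d(\pi)\,\vol(G_\tau/Z)}.$$
The same passage to the limit yields $1=d_\EP(\pi)/d(\pi)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:plancherel}]
By Theorem \ref{thm:pairing}, we can write $\sL=\sum_{i,j}a_{ij}\,\ell_i\otimes\bar\ell_j$, and $\ell_k=\sL(\cdot,\ell_k\circ\pi(\CE))$. By Theorem \ref{thm:degree}, $\bar\ell_j(\ell_k\circ\pi(\CE))=d_\EP(\pi)\delta_{jk}$. Hence $d_\EP(\pi)\,a_{ik}=\delta_{ik}$.
\end{proof}

\begin{thebibliography}{BKV}

\bibitem[AB]{ab} P. Abramenko and K. S. Brown, \emph{Buildings: theory and applications}, Grad. Texts in Math. 248, Springer, 2008.

\bibitem[BP]{bp} R. Beuzart-Plessis, \emph{A local trace formula for the Gan--Gross--Prasad conjecture for unitary groups: the archimedean case}, Ast\'erisque 418 (2020).

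\bibitem[BKV]{bkv} R. Bezrukavnikov, D. Kazhdan and Y. Varshavsky, \emph{On the depth $r$ Bernstein projector}, Selecta Math. 22 (2016); arXiv:1504.01353.

\bibitem[BT]{bt} F. Bruhat and J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem[CF]{cf} L. Cai and Y. Fan, \emph{Families of canonical local periods on spherical varieties}, arXiv:2107.05921.

\bibitem[Ca]{ca} W. Casselman, \emph{Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1995.

\bibitem[De]{de} P. Delorme, \emph{Constant term of smooth $H_\psi$-spherical functions on a reductive $p$-adic group}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[vdD]{vdd} L. van den Dries, \emph{Tame topology and o-minimal structures}, London Math. Soc. Lecture Note Ser. 248, 1998.

\bibitem[GO]{go} M. Gurevich and O. Offen, \emph{A criterion for integrability of matrix coefficients with respect to a symmetric space}, J. Funct. Anal. 270 (2016); arXiv:1509.03041.

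\bibitem[Gy]{gy} A. Gyoja, \emph{A generalized Poincar\'e series associated to a Hecke algebra of a finite or $p$-adic Chevalley group}, Japan. J. Math. 9 (1983).

\bibitem[II]{ii} A. Ichino and T. Ikeda, \emph{On the periods of automorphic forms on special orthogonal groups and the Gross--Prasad conjecture}, Geom. Funct. Anal. 19 (2010).

\bibitem[KT]{kt} S. Kato and K. Takano, \emph{Square integrability of representations on $p$-adic symmetric spaces}, J. Funct. Anal. 258 (2010).

\bibitem[La]{la} E. Landvogt, \emph{Some functorial properties of the Bruhat--Tits building}, J. Reine Angew. Math. 518 (2000).

\bibitem[MS]{ms} R. Meyer and M. Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. 647 (2010).

\bibitem[MP]{mp} A. Moy and G. Prasad, \emph{Jacquet functors and unrefined minimal $K$-types}, Comment. Math. Helv. 71 (1996).

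\bibitem[Qi]{qiu} Y. Qiu, \emph{Generalized formal degree}, Int. Math. Res. Not. (2012).

\bibitem[SV]{sv} Y. Sakellaridis and A. Venkatesh, \emph{Periods and harmonic analysis on spherical varieties}, Ast\'erisque 396 (2017).

\bibitem[SS]{ss} P. Schneider and U. Stuhler, \emph{Representation theory and sheaves on the Bruhat--Tits building}, Publ. Math. IH\'ES 85 (1997).

\bibitem[Se]{se} J.-P. Serre, \emph{Cohomologie des groupes discrets}, in Prospects in Mathematics, Ann. of Math. Stud. 70, 1971.

\bibitem[Wa]{wa} J.-L. Waldspurger, \emph{Une formule int\'egrale reli\'ee \`a la conjecture locale de Gross--Prasad, 2e partie}, Ast\'erisque 346 (2012).

\bibitem[Zh]{zh} C. Zhang, \emph{Local periods for discrete series representations}, J. Funct. Anal. 271 (2016); arXiv:1509.06166.

\end{thebibliography}

\end{document}
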